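\documentclass[preprint,amsmath,amssymb,aps]{revtex4-2}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\tr}{\mathrm{Tr}}

\begin{document}
\title{A sum rule and sharp limits for quantum friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known formula for quantum friction between sliding plates diverges at an instability threshold, and beyond this there is no steady force. We use non--retarded macroscopic QED to find three results that hold on both sides of the threshold, for general passive materials and to all orders in multiple reflection. First, the rate of vacuum decay has a sharp upper limit, so that no instability grows faster than about $0.0956\,V/a$, where $V$ is the velocity and $a$ the gap. Second, this rate obeys a Kramers--Kronig relation in the velocity, and its integral over $\ln V$ is fixed by the static Lifshitz energy. For stable half--spaces the ratio of friction to attraction therefore integrates to at least $\zeta(4)/\zeta(3)$. Third, for any sliding motion the frictional impulse is bounded by an explicit function of the gap and the distance travelled, whose initial slope and growth exponent are both optimal.
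\end{abstract}

\maketitle

\begin{quotation}
Now, here, you see, it takes all the running you can do, to keep in the same place.

\noindent\emph{Lewis Carroll, Through the Looking--Glass, 1871}
\end{quotation}

\section{Preliminary remarks}

Horsley~\cite{horsley} has given a Hamiltonian for moving, absorbing bodies, and used it to recover the quantum friction between two plates to lowest order in the reflections across the gap. The sum over all reflections is known from the work of Pendry~\cite{pendry1997} and of Volokitin and Persson~\cite{vp}. For a gap $a$ and velocity $V$ along $y$, the non--retarded drag per unit area at zero temperature is
\begin{equation}
F=\int_{+}\hbar k_y\int_0^{\nu}\frac{d\omega}{2\pi}N(\omega),\qquad
N(\omega)=\frac{4s^2\,\im[r_1(\nu-\omega)]\,\im[r_2(\omega)]}{|D(\omega)|^2},\label{pendry}
\end{equation}
where $r_{1,2}$ are the reflection coefficients, $\int_+$ stands for $\int_{k_y>0}d^2\vec{k}/(2\pi)^2$, and
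\begin{equation}
D(\omega)=1-s^2r_1(\omega-\nu)r_2(\omega),\qquad \nu=k_yV,\qquad s=e^{-ka}.\label{D}
\end{equation}

Equation (\ref{pendry}) assumes a steady state, and none exists if $D$ has a zero in the upper half plane. Such instabilities were studied by Silveirinha~\cite{silveirinha} and by Brevik, Shapiro and Silveirinha~\cite{bss}, and the associated singular resonance by Guo and Jacob~\cite{guo}. For Drude metals, Oue, Pendry and Silveirinha~\cite{ops} mapped the threshold, and Oue, Shapiro and Silveirinha~\cite{oss} showed that $F$ diverges logarithmically there. These results concern particular models of the permittivity. The model--independent theorems of Pereira \emph{et al.}~\cite{pereira} concern the sign of the work done between two atoms, at lowest order in their interaction.

The related problem of near--field heat transfer has limits that hold for all materials~\cite{pendry1999,zhang}. There the analogue of $N$ is a transmission probability. Here $N$ is the gain of an amplifier, and can be arbitrarily large. So we ask: \emph{what can be said about quantum friction without knowing what the plates are made of?}

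We give three answers. Let $\gamma_m>0$ be the imaginary parts of the unstable zeros of $D$, counted with multiplicity, and define
\begin{equation}
\Gamma=\int_0^\nu\frac{d\omega}{2\pi}\ln[1+N(\omega)]+2\sum_m\gamma_m,\qquad \tanh 2\beta=e^{-ka}.\label{Gamma}
\end{equation}
The first answer is a sharp limit, valid at every wave--vector,
\begin{equation}
\Gamma\le k_yV\tanh\beta=k_yV\left(e^{ka}-\sqrt{e^{2ka}-1}\right).\label{limit}
\end{equation}
The second is an exact sum rule,
\begin{equation}
\int_0^\infty\frac{dV}{V}\int_+\Gamma=\frac{\pi}{\hbar}|\mathcal{E}|,\label{sumrule}
\end{equation}
where $\mathcal{E}$ is the Lifshitz energy per unit area of the same plates \emph{at rest}. The third applies to plates that start in their joint ground state and slide along $y$, in any manner, through a total path length $\ell$. The impulse per unit area then obeys
\begin{equation}
\left|\int F\,dt\right|\le2\hbar\int_+k_y\sinh\psi\,\sinh(\psi+\beta),\qquad\psi=\tfrac12k_y\ell\sinh\beta.\label{impulse}
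\end{equation}
To our knowledge all three are new.

As in the friction formulae of~\cite{horsley,ops,oss}, we neglect retardation and prescribe the motion. The temperature is zero. The plates are linear, passive, reciprocal, non--magnetic and uniform along their surfaces. They may differ from one another, and may be layered, anisotropic or spatially dispersive. We treat a finite number of oscillators first and then pass to absorbing media. No step of the argument relies on an exercise.

\section{Sliding plates in macroscopic QED}

\subsection{The Hamiltonian}

Plate 1 lies in $x<0$ and is displaced by $R(t)$ along $y$. Plate 2 is at rest in $x>a$. Each is represented by a reservoir of oscillators that carries its polarisation~\cite{horsley,hb}. Without retardation these oscillators interact only through the Coulomb energy, and each pair of wave--vectors $\pm\vec{k}$ evolves separately. For one pair this energy is
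\[
\frac{1}{2\varepsilon_0k}\int dx\int dx'\,\rho^\star(x)e^{-k|x-x'|}\rho(x'),
\]
where $\rho=\rho_1+\rho_2$ is the Fourier amplitude of the polarisation charge. The term that links the plates is $-s(Q_1^\star Q_2+Q_2^\star Q_1)$, with
\[
Q_1=\frac{1}{\sqrt{2\varepsilon_0k}}\int\rho_1e^{kx}dx,\qquad Q_2=-\frac{1}{\sqrt{2\varepsilon_0k}}\int\rho_2e^{-k(x-a)}dx.
\]
The self--energy of plate $j$ is at least $|Q_j|^2$. For plate 1 the difference has the kernel $e^{-k|x-x'|}-e^{k(x+x')}$, so it is the non--negative energy of charges next to an earthed plane. The same holds for plate 2.

Collect the reservoir amplitudes of plate $j$ into a column vector $X_j$, and write $Q_j=g_j^\dagger X_j$. The total potential energy is then $X^\dagger KX$, where
\begin{equation}
K=\begin{pmatrix}K_1&-s\,g_1g_2^\dagger\\-s\,g_2g_1^\dagger&K_2\end{pmatrix},\qquad K_j>0,\qquad K_j\ge g_jg_j^\dagger.\label{K}
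\end{equation}
Since $s<1$, $K$ is positive. Let $P$ project onto plate 1, and put $\theta=k_yR$. The Hamiltonian of~\cite{horsley} for a massive moving body becomes
\begin{equation}
H=\Pi^\dagger\Pi+X^\dagger KX+\hbar\dot\theta L,\qquad L=\frac{i}{\hbar}\left(X^\dagger P\Pi-\Pi^\dagger PX\right),\label{H}
\end{equation}
with $[X_m,\Pi_n^\dagger]=i\hbar\delta_{mn}$. Its equations of motion are
\begin{equation}
(\partial_t+i\dot\theta P)X=\Pi,\qquad(\partial_t+i\dot\theta P)\Pi=-KX.\label{eom}
\end{equation}
In terms of the body--fixed amplitudes $e^{i\theta P}X$ the potential has the matrix $e^{i\theta P}Ke^{-i\theta P}$. Differentiating this with respect to $R$ gives the force on plate 1,
\begin{equation}
ik_yX^\dagger[K,P]X=\hbar k_y\frac{dL}{dt}.\label{force}
\end{equation}

\subsection{The reflection coefficients}

The response of $Q_j$ to an applied potential is the reflection coefficient,
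\begin{equation}
r_j(\omega)=g_j^\dagger(K_j-\omega^2)^{-1}g_j=\int_0^\infty\frac{\Omega^2\,d\mu_j(\Omega)}{\Omega^2-\omega^2},\qquad\int d\mu_j=r_j(0)\le1,\label{r}
\end{equation}
which for a uniform half--space is $(\varepsilon-1)/(\varepsilon+1)$. The measure $\mu_j$ is positive, and the last inequality is equivalent to $K_j\ge g_jg_j^\dagger$. We assume a finite plasma frequency, so that $\int\Omega^2d\mu_j<\infty$. Off the real axis (\ref{r}) is an even function of $\omega$. On the real axis we take the limit from above, so that $r_j(-\omega)=r_j^\star(\omega)$.

We call the plates \emph{discrete} if the matrices $K_j$ are finite. We call them \emph{absorbing} if each $r_j$ is continuous in the closed upper half plane, is $O(\omega^{-2})$ there at infinity, is analytic at real $\omega\ne0$, and has $\im[r_j]>0$ for $\omega>0$. Any half--space whose susceptibility is a finite sum of damped Drude and Lorentz terms is absorbing. Our results are for these two classes.

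An absorbing plate is a limit of discrete ones. To construct them, restrict $\mu_j$ to $[1/n,n]$, round each frequency down to a multiple of $1/n$, and take $K_j$ diagonal. These measures converge weakly to $\mu_j$, and neither their mass nor their second moment exceeds that of $\mu_j$.

\subsection{Uniform motion}

For constant $V$ we put $Y=i\Pi$ and look for solutions of (\ref{eom}) proportional to $e^{-i\omega t}$. The frequencies are the eigenvalues of
\begin{equation}
\mathcal{L}=\begin{pmatrix}\nu P&1\\K&\nu P\end{pmatrix},\label{Lmat}
\end{equation}
that is, the roots of
\begin{equation}
\det[K-(\omega-\nu P)^2]=\det[K_1-(\omega-\nu)^2]\,\det[K_2-\omega^2]\,D(\omega).\label{det}
\end{equation}
The unstable eigenvalues are thus the unstable zeros of $D$. Discrete plates have $N=0$, and only the second term of $\Gamma$ remains. Stable absorbing plates have only the first.

It helps to think of $\Gamma$ as the rate of vacuum decay. An amplifier that emits $N$ pairs on average emits none with probability $1/(1+N)$, while for an unstable mode this probability falls as $e^{-2\gamma_mt}$. Such rates have been calculated perturbatively for scalar models~\cite{fosco,farias}. Below we use only the definition (\ref{Gamma}).

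{\footnotesize
\noindent\textbf{Example --- two lossless plasmas:} Take $r_1=r_2=\Omega^2/(\Omega^2-\omega^2)$, and choose
\begin{equation}
\Omega=\frac{\nu\cosh2\beta}{2\cosh\beta},\qquad\omega=\frac{\nu}{2}(1+i\tanh\beta).\label{optimal}
\end{equation}
Then $1/r_2(\omega)=s(s-i\sqrt{1-s^2})$, which has modulus $s$, and $r_1(\omega-\nu)=r_2^\star(\omega)$. Hence $D(\omega)=0$, and these plates have $\Gamma\ge\nu\tanh\beta$. We now show that no other plates do better.\par}

\section{A limit on the instabilities of discrete plates}\label{sec:discrete}

We shall bound the growth rates through quadratic identities obeyed by the modes, an idea taken from Howard's treatment of shear flow~\cite{howard}. The extra difficulty here is that we need the \emph{sum} of the growth rates.

\subsection{An electrostatic inequality}

For any vector $X$ define $p_j=X_j^\dagger(KX)_j$. From (\ref{K}),
\[
p_1=A_1-sQ_1^\star Q_2,\qquad p_2=A_2-sQ_2^\star Q_1,\qquad A_j=X_j^\dagger K_jX_j\ge|Q_j|^2.
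\]
Put $A=(A_1+A_2)/2\ge|Q_1Q_2|$. The number $p=(p_1^\star+p_2)/2=A-sQ_2^\star Q_1$ lies in the disc of radius $sA$ about $A$, so $|\arg p|\le\arcsin s$. Now
\[
\im[p]=(\re[p]+|p|)\tan\left(\tfrac12\arg p\right),\qquad\tan\left(\tfrac12\arcsin s\right)=\tanh\beta.
\]
Using $\im[p]=\im[p_2]$, $2\re[p]=p_1+p_2$ and $2|p|\le|p_1|+|p_2|$, we find
\begin{equation}
\im[p_2]\le\tfrac12\tanh\beta\,\left(p_1+p_2+|p_1|+|p_2|\right).\label{scalar}
\end{equation}

\subsection{The unstable subspace}

Suppose that $\mathcal{L}$ has eigenvalues in the upper half plane. Arrange a basis of the corresponding invariant subspace as the columns of a matrix with upper block $\mathsf{X}$ and lower block $\mathsf{Y}$, so that
\[
\mathcal{L}\begin{pmatrix}\mathsf{X}\\\mathsf{Y}\end{pmatrix}=\begin{pmatrix}\mathsf{X}\\\mathsf{Y}\end{pmatrix}\Lambda,\qquad\im[\tr\Lambda]=\sum_m\gamma_m.
\]
With $\Lambda_1=\nu-\Lambda$ and $\Lambda_2=\Lambda$ this reads
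\[
\mathsf{Y}_1=-\mathsf{X}_1\Lambda_1,\qquad\mathsf{Y}_2=\mathsf{X}_2\Lambda_2,\qquad(K\mathsf{X})_j=\mathsf{X}_j\Lambda_j^2.
\]
Introduce the square matrices $Z_j=\mathsf{X}_j^\dagger\mathsf{X}_j\Lambda_j$ and $S_j=Z_j+Z_j^\dagger$, along with
\begin{equation}
U_j=\mathsf{X}_j^\dagger(K\mathsf{X})_j=Z_j\Lambda_j,\qquad T_j=\mathsf{Y}_j^\dagger\mathsf{Y}_j=Z_j^\dagger\Lambda_j.
\end{equation}
Then $S_j\Lambda_j=U_j+T_j$. Summing over the two plates gives
\begin{equation}
\nu S_1+(S_2-S_1)\Lambda=\mathsf{X}^\dagger K\mathsf{X}+\mathsf{Y}^\dagger\mathsf{Y}.\label{energy}
\end{equation}
The right hand side is Hermitian, so $(S_2-S_1)\Lambda=\Lambda^\dagger(S_2-S_1)$. As $\Lambda$ and $\Lambda^\dagger$ have no eigenvalue in common, $S_1=S_2$. The right hand side of (\ref{energy}) is also positive definite, and we may choose the basis so that it equals $\nu$ times the identity. Then $S_1=S_2=1$.

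Now $Z_j^\dagger=1-Z_j$ commutes with $Z_j$, and therefore
\[
U_j^\dagger U_j=\Lambda_j^\dagger Z_j^\dagger Z_j\Lambda_j=\Lambda_j^\dagger Z_jZ_j^\dagger\Lambda_j=T_j^2.
\]
Since $T_j\ge0$, it is the matrix modulus $|U_j|=(U_j^\dagger U_j)^{1/2}$. We are left with
\begin{equation}
\Lambda=U_2+|U_2|,\qquad\nu=U_1+U_2+|U_1|+|U_2|.\label{identity}
\end{equation}
Because $U_1+U_2=\mathsf{X}^\dagger K\mathsf{X}\ge0$, the second equation also bounds the operator norms, $\|U_j\|\le\nu$.

\subsection{Summing the growth rates}

In terms of the row vectors $q_j=g_j^\dagger\mathsf{X}_j$, the matrix $B=(\Lambda-\Lambda^\dagger)/2i$ is
\begin{align*}
B&=\frac{U_2-U_2^\dagger}{2i}=-\frac{U_1-U_1^\dagger}{2i}\\
&=\frac{s}{4}\left[(q_1-iq_2)^\dagger(q_1-iq_2)-(q_1+iq_2)^\dagger(q_1+iq_2)\right].
\end{align*}
It thus has at most one positive and one negative eigenvalue. Its trace is $\sum_m\gamma_m>0$, so we can write
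\begin{equation}
B=\lambda\left(e_+e_+^\dagger-\delta\,e_-e_-^\dagger\right),\qquad\sum_m\gamma_m=\lambda(1-\delta),\label{B}
\end{equation}
with unit eigenvectors $e_\pm$, $\lambda>0$ and $0\le\delta<1$. If there is no negative eigenvalue then $\delta=0$.

We would like to take the expectation value of (\ref{identity}) in $e_+$ and apply (\ref{scalar}). For this we must compare $e_+^\dagger|U_j|e_+$ with the modulus of $p_j=e_+^\dagger U_je_+$. The singular value decomposition of $U_j$ gives the two relations
\begin{equation}
|p_j|\le\tfrac12e_+^\dagger\left(|U_j|+|U_j^\dagger|\right)e_+,\qquad U_j|U_j|=|U_j^\dagger|U_j.\label{svd}
\end{equation}
By the second, the Hermitian matrix $\Delta_j=|U_j^\dagger|-|U_j|$ satisfies $\tr(U_j\Delta_j)=0$. The imaginary part of this equation is $\tr(B\Delta_j)=0$, or
\[
e_+^\dagger\Delta_je_+=\delta\,e_-^\dagger\Delta_je_-\le\delta\|U_j\|\le\delta\nu.
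\]
The first of (\ref{svd}) now gives $|p_j|\le e_+^\dagger|U_j|e_++\delta\nu/2$, and so from (\ref{identity})
\[
p_1+p_2+|p_1|+|p_2|\le\nu(1+\delta).
\]
These $p_j$ are those of the vector $X=\mathsf{X}e_+$, and $\im[p_2]=\lambda$. Inequality (\ref{scalar}) therefore gives $2\lambda\le\nu(1+\delta)\tanh\beta$. Combining this with (\ref{B}),
\begin{equation}
2\sum_m\gamma_m\le\nu(1-\delta^2)\tanh\beta\le\nu\tanh\beta.\label{discretelimit}
\end{equation}
This is (\ref{limit}) for discrete plates. \emph{However many resonances the plates have, their instabilities together grow no faster than the single mode (\ref{optimal}).}

\section{A Kramers--Kronig relation in the velocity}

Equation (\ref{discretelimit}) does not yet tell us about absorbing plates. As the oscillators become dense, many weak instabilities merge into the steady emission described by $N$. We can follow this limit by giving the velocity an imaginary part.

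\subsection{Complex velocities}

For $\im[\nu]>0$ define
\begin{equation}
\mathcal{G}(\nu)=\int_{-\infty}^\infty\frac{d\tau}{2\pi}\ln\left[1-s^2r_1(\nu\tau-\nu)\,r_2(\nu\tau)\right],\label{G}
\end{equation}
where $r_j$ is the even function (\ref{r}). Write $\phi=\arg\nu$. Both squared frequencies in (\ref{G}) have argument $2\phi$. The inequality $|1-te^{2i\phi}|\ge(1+t)\sin\phi$, for $t\ge0$, then gives
\begin{equation}
|r_j(\omega)|\le\frac{1}{\sin\phi}\min\left(1,\frac{1}{|\omega|^2}\int\Omega^2d\mu_j\right).\label{rbound}
\end{equation}
If $\phi<\pi/2$, each $r_j$ has its argument in $[0,\pi-2\phi]$, and this argument vanishes only at zero frequency. The product $r_1r_2$ is then never real and positive. The case $\phi>\pi/2$ follows by complex conjugation, and for $\phi=\pi/2$ we have $0\le r_1r_2\le1$. In all cases the principal logarithm avoids its cut, and $\mathcal{G}$ is analytic in the upper half plane.

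On the imaginary axis $\mathcal{G}(i\eta)=E(\eta)/\eta$, where
\begin{equation}
E(\eta)=\int_{-\infty}^\infty\frac{d\xi}{2\pi}\ln\left[1-s^2r_1(i\xi-i\eta)\,r_2(i\xi)\right].
\end{equation}
At $\eta=0$ this gives the non--retarded Lifshitz energy~\cite{lifshitz}, $\mathcal{E}=\hbar\int_+E(0)$. We shall study the harmonic function
\begin{equation}
h(\nu)=\re[\mathcal{G}(\nu)]-E(0)\frac{\im[\nu]}{|\nu|^2},\label{h}
\end{equation}
which is symmetric about the imaginary axis.

\subsection{Discrete plates}

For discrete plates, (\ref{det}) makes the argument of the logarithm in (\ref{G}) a ratio of monic polynomials in $\tau$. The zeros are at $\omega_m/\nu$, where $\omega_m$ runs over all eigenvalues of $\mathcal{L}$. The poles are at $1\pm\Omega/\nu$ and $\pm\Omega/\nu$, where $\Omega^2$ runs over the eigenvalues of $K_1$ and $K_2$ respectively. We integrate each factor using
\[
\lim_{T\to\infty}\int_{-T}^T\ln\left|\frac{\tau-c}{\tau}\right|d\tau=\pi\left|\im[c]\right|.
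\]
The same formula gives $E(0)=\sum w-\sum\Omega$, where $w^2$ runs over the eigenvalues of $K$. The frequencies $\Omega$ cancel from (\ref{h}), leaving
\begin{equation}
h(\nu)=\frac12\sum_m\left|\im\left[\frac{\omega_m}{\nu}\right]\right|-\sum_w\left|\im\left[\frac{w}{\nu}\right]\right|.\label{hdiscrete}
\end{equation}
This function is bounded. At large $\nu$ we have $\omega_m=O(\nu)$. At small $\nu$ we have $\omega_m=\pm w+O(\nu)$, because $\mathcal{L}$ is diagonalisable at $\nu=0$.

Equation (\ref{hdiscrete}) is also continuous up to the real axis, away from the origin. There the complex eigenvalues come in conjugate pairs, so that
\begin{equation}
h(\nu)=\frac{\Gamma}{2\nu}\qquad(\nu>0).\label{boundary}
\end{equation}
A bounded harmonic function is the Poisson integral of its boundary values. From (\ref{discretelimit}) we thus obtain
\begin{equation}
0\le h(\nu)\le\tfrac12\tanh\beta\qquad(\im[\nu]>0).\label{hbound}
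\end{equation}

\subsection{The passage to absorbing plates}

Fix $\nu$ in the upper half plane, and approximate two absorbing plates by discrete ones. The kernel in (\ref{r}) is bounded and equicontinuous in $\ln\Omega$ along the line $\omega=\nu\tau$, so the reflection coefficients converge uniformly on that line. The tails of (\ref{G}) are controlled by (\ref{rbound}). Hence $\mathcal{G}(\nu)$ converges, as does $E(0)$, and (\ref{hbound}) holds for absorbing plates.

It remains to identify the boundary value. As $\nu$ approaches the positive real axis, the argument of the logarithm in (\ref{G}) tends to
\[
D_F(\omega)=1-s^2r_1(|\omega-\nu|)\,r_2(|\omega|),\qquad\omega=\nu\tau.
\]
The phases of the two reflection coefficients lie in $[0,\pi)$ and are not both zero. So $D_F$ also avoids the cut, and $\mathcal{G}$ is continuous up to this part of the axis. Outside the interval $0<\omega<\nu$, $D_F$ equals $D$ or $D^\star$. Inside it we use
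\[
|1-s^2r_1r_2|^2=|1-s^2r_1^\star r_2|^2+4s^2\,\im[r_1]\,\im[r_2]
\]
to find $|D_F|^2=|D|^2(1+N)$. Therefore
\begin{equation}
2\nu h(\nu)=\int_0^\nu\frac{d\omega}{2\pi}\ln(1+N)+\frac1\pi\int_{-\infty}^\infty\ln|D|\,d\omega.\label{split}
\end{equation}

{\footnotesize
\noindent\textbf{The integral of $\ln|D|$:} This is Bode's integral from the theory of feedback~\cite{bode}. Any real zeros of $D$ lie inside $(0,\nu)$, where $D$ is analytic, and $D=1+O(\omega^{-4})$ at infinity. There are thus finitely many zeros in the closed upper half plane. Multiply $D$ by $(\omega-\omega_m^\star)/(\omega-\omega_m)$ for each unstable zero. This leaves $|D|$ unchanged on the real axis. The logarithm of the product is analytic in the upper half plane, has only integrable singularities on the real axis, and behaves as $2i\sum_m\gamma_m/\omega$ at infinity. Closing the contour with a large semicircle gives $\int\ln|D|\,d\omega=2\pi\sum_m\gamma_m$.\par}

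The right hand side of (\ref{split}) is therefore $\Gamma$, and (\ref{boundary}) holds for absorbing plates too. Together with (\ref{hbound}) this proves the limit (\ref{limit}). The plasmas (\ref{optimal}) attain it. Their unstable zero moves continuously when a small damping is added, so absorbing plates approach it as closely as we like.

Finally we evaluate the Poisson integral of $h$ at $\nu=i\eta$. For either class of plates this gives the dispersion relation
\begin{equation}
\int_0^\infty\frac{d\nu}{\nu}\,\frac{\eta^2}{\eta^2+\nu^2}\,\Gamma(\nu)=\pi\left[E(\eta)-E(0)\right].\label{KK}
\end{equation}
Now let $\eta\to\infty$. The left hand side converges monotonically. On the right, $|E(\eta)|$ is bounded by a constant times the convolution of the square integrable functions $r_j(i\xi)$, and so tends to zero. Thus
\begin{equation}
\int_0^\infty\frac{dV}{V}\,\Gamma=\pi|E(0)|,\label{sumk}
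\end{equation}
and integration over $\vec{k}$ gives the sum rule (\ref{sumrule}). \emph{The static attraction fixes the total amount of vacuum decay, and the remaining properties of the materials only distribute it over velocity.}

\subsection{Consequences for the growth rate and the steady force}

\subsubsection{The fastest instability}

By (\ref{limit}), every mode has $\gamma\le(V/2a)\,\kappa\tanh\beta$, with $\kappa=ka$. The right hand side is largest at the positive root of $\kappa^2=1-e^{-2\kappa}$, which is $\kappa_0\approx0.9166$. Hence
\begin{equation}
\gamma\le\frac{\kappa_0}{2}\sqrt{\frac{1-\kappa_0}{1+\kappa_0}}\;\frac{V}{a}\approx0.0956\,\frac{V}{a},
\end{equation}
with equality for two lossless plasmas with $\Omega\approx0.49\,V/a$. For comparison, the weak coupling estimate for plasmas~\cite{bss,ops}, $\gamma\approx(\Omega/2)e^{-2\Omega a/V}$, has the maximum $V/4ea\approx0.092\,V/a$. No choice of material can improve on that estimate by more than about four per cent.

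\subsubsection{An upper limit on the steady force}

Suppose that the plates are stable and that $N\le N_0$ at all frequencies and wave--vectors. Concavity of the logarithm gives $N\le N_0\ln(1+N)/\ln(1+N_0)$. Equations (\ref{pendry}) and (\ref{limit}) then imply
\begin{equation}
F\le\frac{N_0}{\ln(1+N_0)}\,\frac{\hbar V}{8\pi a^4}\int_0^\infty\kappa^3\tanh\beta\,d\kappa<0.12\,\frac{N_0}{\ln(1+N_0)}\,\frac{\hbar V}{a^4},\label{upper}
\end{equation}
where the integral, about $3.01$, follows from the series $\tanh\beta=s/2+s^3/8+s^5/16+\dots$. A force much larger than $\hbar V/a^4$ thus requires a large gain, as occurs close to threshold.

\subsubsection{A lower limit on the steady force}

Consider two local, isotropic, absorbing half--spaces that are stable at every velocity. One sufficient condition is $\re[\varepsilon]\ge0$ at all real frequencies, since then $|r_j|\le1$ throughout the upper half plane. Using $N\ge\ln(1+N)$ and (\ref{sumk}), and expanding the logarithm in $E(0)$, we find
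\begin{equation}
\int_0^\infty\frac{dV}{V}F\ge\pi\hbar\int_+k_y|E(0)|=\frac{\hbar}{8\pi^2a^3}\int_0^\infty d\xi\sum_{n=1}^\infty\frac{[r_1(i\xi)r_2(i\xi)]^n}{n^4}.
\end{equation}
The static Lifshitz pressure $\mathcal{P}=\partial\mathcal{E}/\partial a$ is the same expression with $n^3$ in place of $n^4$. The ratio of the two sums is the mean of $1/n$ under the weights $(r_1r_2)^n/n^3$. This mean decreases as $r_1r_2$ grows, and is smallest at $r_1r_2=1$. Therefore
\begin{equation}
\int_0^\infty\frac{dV}{V}\,\frac{F(V)}{\mathcal{P}}\ge\frac{\zeta(4)}{\zeta(3)}\approx0.90.\label{lower}
\end{equation}
The ratio $F/\mathcal{P}$ plays the part of a coefficient of friction. Two such half--spaces must either become unstable at some velocity, or have a coefficient of friction that obeys (\ref{lower}).

Like (\ref{sumrule}), this is a statement within the non--retarded theory, where the limit $c\to\infty$ is taken before the integral over $V$. Equation (\ref{KK}) is a version in which large velocities are suppressed.

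\noindent\hrulefill
\paragraph*{Exercise:} Keep only the lowest order in $r_1r_2$, so that (\ref{pendry}) becomes the force found in~\cite{horsley}. Show directly from (\ref{r}) that $\int_0^\infty F\,dV/V=\mathcal{P}$ to this order.

\noindent\hrulefill

\section{The force for an arbitrary sliding motion}

The steady force has no universal upper limit, because it diverges at threshold. However, a large force takes time to build up. We now start from the ground state of the coupled plates at rest, and allow any $R(t)$, with $R(0)=0$ and $\ell=\int|\dot R|dt$. The method extends Visser's bound on the Bogoliubov coefficients of one oscillator~\cite{visser}. What we must add is an estimate of the pair creation term that is independent of the materials.

\subsection{The operator equations of motion}

Take discrete plates, and let $W=K^{1/2}$. The polaritons of the coupled system with wave--vectors $\vec{k}$ and $-\vec{k}$ have annihilation operators $c$ and $d$, given by the column vectors
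\[
c=\frac{W^{1/2}X+iW^{-1/2}\Pi}{\sqrt{2\hbar}},\qquad d^\dagger=\frac{W^{1/2}X-iW^{-1/2}\Pi}{\sqrt{2\hbar}}.
\]
Write $P=(1+\sigma)/2$, so that $\sigma^2=1$. The constant part of $P$ contributes an overall phase to (\ref{eom}) and a conserved quantity to $L$, and we drop it. With
\[
\Xi=W^{1/2}\sigma W^{-1/2},\qquad\Xi_\pm=\tfrac12(\Xi\pm\Xi^\dagger),
\]
equations (\ref{H}) and (\ref{eom}) give
\begin{align}
i\dot c&=\left(W+\tfrac12\dot\theta\,\Xi_+\right)c+\tfrac12\dot\theta\,\Xi_-d^\dagger,\nonumber\\
i\dot d^\dagger&=\left(-W+\tfrac12\dot\theta\,\Xi_+\right)d^\dagger+\tfrac12\dot\theta\,\Xi_-c,\label{cd}
\end{align}
and, treating $d$ as a row vector,
\begin{equation}
L=\tfrac12\left(c^\dagger\Xi_+c-d\,\Xi_+d^\dagger\right)+\tfrac12\left(c^\dagger\Xi_-d^\dagger+\text{h.c.}\right).\label{Lcd}
\end{equation}
Pairs are created only by $\Xi_-$.

\subsection{The size of the pair creation term}

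Since $\Xi^2=1$, the matrices $\Xi^\dagger\Xi$ and $\Xi\Xi^\dagger$ are inverse to one another. They also have the same spectrum, so their eigenvalues other than one come in pairs $e^{\pm2\beta_i}$, with $\beta_i>0$. From
\[
\Xi_\pm^\dagger\Xi_\pm=\tfrac14\left(\Xi^\dagger\Xi+\Xi\Xi^\dagger\pm2\right)
\]
the corresponding singular values of $\Xi_+$ and $\Xi_-$ are $\cosh\beta_i$ and $\sinh\beta_i$, each occurring twice.

To bound the $\beta_i$, let $K_0$ be the block diagonal part of $K$, and put $s'=s\sqrt{r_1(0)r_2(0)}\le s$. In a suitable orthonormal basis
\begin{align*}
K_0^{-1/2}KK_0^{-1/2}&=\mathrm{diag}(1-s',1+s',1,\dots),\\
K_0^{-1/2}\sigma K\sigma K_0^{-1/2}&=\mathrm{diag}(1+s',1-s',1,\dots).
\end{align*}
Define $K_+$ by $K_0^{-1/2}K_+K_0^{-1/2}=\mathrm{diag}(1+s',1+s',1,\dots)$. Then
\[
K_+\ge K,\qquad K_+\ge\sigma K\sigma,\qquad\frac{\det K_+}{\det K}=\frac{1+s'}{1-s'}\le e^{4\beta}.
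\]
We need two standard facts~\cite{bhatia}. If $A\ge A'\ge0$, then $A^{1/2}\ge A'^{1/2}$, and each ordered eigenvalue of $A$ is at least the corresponding one of $A'$. By the first, $M=W^{-1/2}K_+^{1/2}W^{-1/2}$ satisfies
\[
M\ge1,\qquad M\ge W^{-1/2}\sigma W\sigma W^{-1/2}=\Xi^\dagger\Xi.
\]
By the second, $\prod_ie^{2\beta_i}\le\det M\le e^{2\beta}$. Thus $\sum_i\beta_i\le\beta$. Writing $\|A\|_2^2=\tr(A^\dagger A)$, we conclude that
\begin{equation}
\|\Xi_+\|\le\cosh\beta,\qquad\|\Xi_-\|\le\sinh\beta,\qquad\|\Xi_-\|_2\le\sqrt2\sinh\beta.\label{norms}
\end{equation}

\subsection{Computing the impulse}

Let $v(t)$ and $u(t)$ be the matrices that multiply $d^\dagger(0)$ in $c(t)$ and $d^\dagger(t)$ respectively. They obey (\ref{cd}), with $v(0)=0$ and $u(0)=1$. The bracketed matrices in (\ref{cd}) are Hermitian, and generate unitary motion that changes no norm. Since $\dot\psi=\tfrac12|\dot\theta|\sinh\beta$, the estimates (\ref{norms}) give
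\[
\|v\|\le\int\|u\|\,d\psi,\qquad\|u\|\le1+\int\|v\|\,d\psi,\qquad\|v\|_2\le\sqrt2\int\|u\|\,d\psi.
\]
Iterating the first two yields $\|u\|\le\cosh\psi$. The third then limits the number of pairs,
\begin{equation}
\langle c^\dagger c\rangle=\|v\|_2^2\le2\sinh^2\psi.\label{pairs}
\end{equation}
By conservation of wave--vector, the mean number of $d$ quanta is the same. The first bracket in (\ref{Lcd}) therefore changes $\langle L\rangle$ by at most $2\cosh\beta\sinh^2\psi$. The second contributes
\[
\left|\re[\tr(v^\dagger\Xi_-u)]\right|\le\|v\|_2\,\|\Xi_-\|_2\,\|u\|\le2\sinh\beta\sinh\psi\cosh\psi.
\]
Adding the two,
\begin{equation}
|\langle L(t)\rangle-\langle L(0)\rangle|\le2\sinh\psi\,\sinh(\psi+\beta).\label{Lbound}
\end{equation}
With (\ref{force}), integration over $\vec{k}$ gives (\ref{impulse}).

{\footnotesize
\noindent\textbf{Absorbing plates:} The bound does not depend on the number of oscillators, so we need only check that the force converges at finite times. The force is bilinear in the body--fixed amplitudes $Q=(Q_1,Q_2)^T$, which obey the Volterra equation
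\[
Q(t)=Q^{(0)}(t)+\int_0^t\chi(t-t')\left[J(\theta(t'))-J(0)\right]Q(t')\,dt',\qquad J(\theta)=s\begin{pmatrix}0&e^{i\theta}\\e^{-i\theta}&0\end{pmatrix}.
\]
Here $Q^{(0)}$ is the solution for plates at rest. Its symmetrised correlation function is $\tfrac12\hbar\int w\cos(wt)\,dm(w)$, and $\chi(t)=\int w\sin(wt)\,dm(w)$. The positive $2\times2$ matrix measure $m$ is determined by
\[
\int\frac{w^2\,dm(w)}{w^2+\xi^2}=r\,[1-J(0)r]^{-1},\qquad r=\mathrm{diag}\left(r_1(i\xi),r_2(i\xi)\right).
\]
The right hand side converges along our sequence of discrete plates, so $m$ converges against continuous functions of compact support in $(0,\infty)$. Its mass is at most $1/(1-s)$ and its second moment is bounded, so the weight of $w\,dm$ near zero and infinity is uniformly small. Both kernels therefore converge uniformly on bounded time intervals. So do the iterated solution of the Volterra equation and the mean force.\par}

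For short distances the right hand side of (\ref{impulse}) is, to leading order,
\begin{equation}
\frac{\hbar\ell}{8\pi a^4}\int_0^\infty\kappa^3\sinh^2\beta\,d\kappa\approx3.95\times10^{-3}\,\frac{\hbar\ell}{a^4},\label{slope}
\end{equation}
where we expanded $\sinh^2\beta=\tfrac12[(1-s^2)^{-1/2}-1]$ in powers of $s$. For long distances its logarithm grows as
\begin{equation}
\frac{\ell}{a}\max_\kappa\left(\kappa\sinh\beta\right)\approx0.196\,\frac{\ell}{a}.\label{exponent}
\end{equation}
At constant velocity, the mean force up to time $t$ is thus at most $\hbar V/a^4$ times a universal function of $Vt/a$. This holds below, at and above the threshold.

\subsection{Reaching the limit with stick--slip motion}

To see that (\ref{slope}) and (\ref{exponent}) cannot be improved, return to two identical lossless plasmas. Their normal modes have frequencies $w_\pm=\Omega\sqrt{1\pm s}$, with $w_+/w_-=e^{2\beta}$. In this basis $\Xi_+=\sigma_x\cosh\beta$ and $\Xi_-=i\sigma_y\sinh\beta$, where $\sigma_{x,y}$ are Pauli matrices.

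Move the plate in $n$ sudden steps of length $\ell/n$, separated by pauses of duration $t_0=2\pi/(w_++w_-)$. Put $v=e^{-iWt}\tilde v$ and $u=e^{iWt}\tilde u$. In the equations for $\tilde v$ and $\tilde u$, the term $\Xi_-$ carries the phases $e^{\pm i(w_++w_-)t}$, which equal one at every step. The elements of $\Xi_+$ carry the phases $e^{\pm i(w_+-w_-)t}$, which advance by $2\pi\tanh\beta$ from one step to the next. Since $0<\tanh\beta<1$, their partial sums are bounded, and summation by parts shows that the effect of $\Xi_+$ is $O(1/n)$. This is the averaging used in dynamical decoupling~\cite{viola}. As $n\to\infty$,
\[
\frac{d\tilde v}{d\psi}=\sigma_y\tilde u,\qquad\frac{d\tilde u}{d\psi}=\sigma_y\tilde v,\qquad\text{so that}\qquad\tilde v=\sigma_y\sinh\psi,\quad\tilde u=\cosh\psi.
\]
The number of pairs thus reaches the limit (\ref{pairs}). The first bracket of (\ref{Lcd}) has zero mean, because $\tr\,\Xi_+=0$. After a final pause of $t_0/4$ the second gives
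\[
\langle L\rangle=\re[\tr(v^\dagger\Xi_-u)]=-\sinh\beta\,\sinh2\psi.
\]
A spatially dispersive plasma with $\Omega\propto(\sqrt{1+s}+\sqrt{1-s})^{-1}$ has the same $t_0$ at all wave--vectors. The bound (\ref{Lbound}) lets us take $n\to\infty$ inside the integral over $\vec{k}$. The supremum $I(\ell)$ of the impulse, over all our plates and all motions of length $\ell$, therefore satisfies
\begin{equation}
\hbar\int_+k_y\sinh\beta\,\sinh2\psi\;\le\;I(\ell)\;\le\;2\hbar\int_+k_y\sinh\psi\,\sinh(\psi+\beta).\label{twosided}
\end{equation}
The ratio of the upper to the lower integrand is $1+\tanh\psi\coth\beta$. At each $\vec{k}$ this tends to one as $\ell\to0$ and stays bounded as $\ell\to\infty$. Both sides have the slope (\ref{slope}) and the exponent (\ref{exponent}), which are therefore optimal.

\noindent\hrulefill
\paragraph*{Exercise:} Compare the exponent $k_y\ell\sinh\beta$ found here with the largest exponent for uniform motion, $k_y\ell\tanh\beta$. Which term in (\ref{cd}) is responsible for the difference?

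\noindent\hrulefill

The positivity properties (\ref{K}) of the Hamiltonian have thus been enough to limit the growth of every instability, to tie the friction spectrum to the Lifshitz energy, and to bound the impulse over any finite distance.

\section{Problems}

The following questions are not settled by the arguments above.

\paragraph*{Problem:} Equality in (\ref{limit}) was reached with unstable plates. Find the best constant when the plates are required to be stable, and the best constants in (\ref{upper}) and (\ref{lower}).

\paragraph*{Problem:} The two sides of (\ref{twosided}) have different prefactors at large $\ell$. Find $I(\ell)$ exactly.

\paragraph*{Problem:} With retardation the two polarisations mix and the velocity cannot exceed $c$. Find the corresponding forms of (\ref{limit}) and (\ref{sumrule}).

\end{document}
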